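\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inrad}{inrad}
\DeclareMathOperator{\artanh}{artanh}

\title[Order of degeneracy of the torsion function]{Sharp bounds for the order of degeneracy of the torsion function on simply connected planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a simply connected planar domain $\Omega$, the Hessian of the torsion function can be singular at the maximum. We determine how degenerate the maximum can be in terms of $D=\diam(\Omega)/\inrad(\Omega)$. Among star-shaped domains that are symmetric about both axes and convex in one coordinate direction, the infimum of the ratios $D$ that allow a maximum of even order $m$ is
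\[
\frac4\pi\log m+O(1).
\]
Among all star-shaped domains it is comparable to $\log m$, and among all simply connected domains it is comparable to $\sqrt{\log m}$. These rates are attained by explicit real-analytic domains whose torsion functions have a single critical point.

The bounds without symmetry come from a \L ojasiewicz inequality valid on every bounded simply connected domain. It also gives a geometric bound, of optimal growth, for the number of critical points above any fixed fraction of the maximum.
\end{abstract}

\maketitle

\section{Introduction and main results}

The torsion function of a bounded domain $\Omega\subset\R^2$ is the solution $u$ of
\begin{equation}\label{torsion}
\begin{cases}
-\Delta u=1&\text{in }\Omega,\\
\quad\;\; u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
We write $M:=\max u$ and $D(\Omega):=\diam(\Omega)/\inrad(\Omega)$. When $\Omega$ is convex, $\sqrt u$ is concave and $u$ has one critical point (Makar-Limanov \cite{ML}). The following theorem controls the shape of $u$ near that point.

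\medskip
\noindent\textbf{Theorem A (Steinerberger \cite{Ste}).} \emph{There are universal constants $c_1,c_2>0$ such that, on every bounded convex planar domain, the maximizer $z_0$ of $u$ satisfies}
\[
\lambda_{\max}\bigl(D^2u(z_0)\bigr)\le -c_1e^{-c_2D(\Omega)}.
\]

Steinerberger asked whether convexity is needed. Chen and Luo \cite{CL} gave counterexamples with a hole. Liang, Luo and Wang \cite{LLW} gave smooth simply connected ones, with $D(\Omega)\le8$ and with $\lambda_{\max}$ tending to zero in an iterated limit. After an exchange of the axes, their domains belong to the class $\cS$ of bounded domains that are
\begin{itemize}
\item[(S1)] symmetric about both coordinate axes,
\item[(S2)] star-shaped about the origin,
\item[(S3)] convex in the $y$-direction.
\end{itemize}
Edwards, Lundberg and Ramachandran \cite{ELR} then showed that $\lambda_{\max}$ is exactly zero at the unique maximizer of a certain Neumann oval.

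So $D(\Omega)$ does not prevent degeneracy. We show that it does limit the amount of degeneracy, and we find the optimal rates. Define the \emph{order} of a maximizer $z_0$ to be the least $m$ such that, for some $c>0$,
\[
u(z_0)-u(z)\ge c|z-z_0|^m\quad\text{near }z_0,
\]
and to be $\infty$ if there is no such $m$. A finite order is an even integer (Lemma \ref{order}). Order $2$ means that the Hessian is negative definite. For any higher order its eigenvalues are $0$ and $-1$. Our first result concerns the class $\cS$.

\begin{Thm}\label{T1}
There is a universal constant $C$ such that the following holds for every even $m\ge4$.
\begin{itemize}
\item[(i)] There is a domain $\Omega_m\in\cS$ with real-analytic boundary such that the origin is the only critical point of its torsion function, this maximizer has order $m$, and
\[
D(\Omega_m)\le\frac4\pi\log m+C.
\]
For $m=6$ one can arrange $D(\Omega_6)<8$.
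\item[(ii)] If $\Omega\in\cS$ and $u$ has a global maximizer of order $m$, then
\[
D(\Omega)\ge\frac4\pi\log m-C.
\]
\end{itemize}
\end{Thm}

In other words, the largest order that occurs in $\cS$ under the constraint $D(\Omega)\le D$ is comparable to $e^{\pi D/4}$.

We next drop (S1)--(S3). Let $\diam_{\rm in}(\Omega)$ be the diameter of $\Omega$ in its path metric, and put
\[
\kappa(\Omega):=\min\left\{\frac{\diam_{\rm in}(\Omega)}{\inrad(\Omega)},\ \frac{|\Omega|}{\inrad(\Omega)^2}\right\}.
\]
Then $2\le\kappa(\Omega)\le D(\Omega)^2$, and $\kappa(\Omega)\le2D(\Omega)$ if $\Omega$ is star-shaped. The following estimate takes the place of Theorem A on simply connected domains.

\begin{Thm}\label{T2}
For each $\tau\in(0,1)$ there is a constant $C_\tau$ with the following property. Let $\Omega$ be bounded and simply connected, and let $N:=\exp(C_\tau\kappa(\Omega))$. Then there is a set $Z$ of at most $N$ points such that
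\begin{equation}\label{loj}
|\nabla u(z)|\ge\sqrt M\left(\frac12\min\Big\{1,\frac{\dist(z,Z)}{\sqrt M}\Big\}\right)^{N}\quad\text{whenever }u(z)\ge\tau M.
\end{equation}
In particular, $u$ has at most $N$ critical points in $\{u\ge\tau M\}$, and every global maximizer has order at most $\exp(C\kappa(\Omega))$, with $C$ universal.
\end{Thm}

In terms of the Euclidean diameter, this bounds the order by $\exp(CD(\Omega)^2)$. Spiral domains show that the square is necessary.

\begin{Thm}\label{T3}
For every even $m\ge4$ there is a simply connected domain $\Omega$ with real-analytic boundary and $D(\Omega)\le C\sqrt{\log m}$ whose torsion function has exactly one critical point, a maximizer of order $m$. Here $C$ is universal.
\end{Thm}

Thus the infimum of $D(\Omega)$ over the domains that have a global maximizer of order $m$ is
\[
\begin{cases}
\frac4\pi\log m+O(1)&\text{in the class }\cS,\\
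\asymp\log m&\text{among star-shaped domains},\\
\asymp\sqrt{\log m}&\text{among simply connected domains}.
\end{cases}
\]
We do not determine the leading constants in the last two lines, or the exact infimum for a fixed $m\ge4$.

These results also bear on the number of maxima. Gladiali and Grossi \cite{GG} found star-shaped domains, converging to a strip, with arbitrarily many local maxima. Domains in $\cS$ with at least two global maximizers appear in \cite{LLW}. Upper bounds are known for certain algebraic domains \cite{LR}, and the problem of finding purely geometric quantities that control the number of maxima is raised in \cite{ELR}. Theorem \ref{T2} provides such a quantity above any level $\tau M$. By the next statement its bound is optimal up to the value of $C_\tau$.

\begin{Cor}\label{C4}
For every $n\ge2$ there is a real-analytic domain in $\cS$ with exactly $n$ global maximizers and $D(\Omega)\le\frac4\pi\log n+C$. There is also a real-analytic simply connected domain with exactly $n$ global maximizers and $D(\Omega)\le C\sqrt{\log n}$.
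\end{Cor}

\begin{Rem}
Both restrictions in Theorem \ref{T2} are needed. On an annulus the maximizers form a circle. If many small disks are attached to a disk by very narrow necks, then $\kappa$ stays bounded, while each small disk contains a local maximum by Lemma \ref{decay}.
\end{Rem}

The proof of Theorem \ref{T2} starts from the fact, used by Lundberg and Ramachandran \cite{LR}, that the critical points of $u$ are the fixed points of an antiholomorphic map, here $\sigma(z)=z+2\nabla u(z)$. Near a very degenerate maximum, $\sigma$ is almost an involution. A winding number argument shows that this must fail somewhere along a chain of $O(\kappa)$ disks, and the three circles theorem carries that information back to the maximum. For Theorem \ref{T1}(ii) we apply the Schwarz lemma to two positive harmonic functions and estimate the Green function along the axis. In the constructions we follow Gladiali and Grossi \cite{GG} in perturbing the torsion function of a strip by a harmonic function and taking the positivity set. The work lies in choosing the perturbation so that the domain is as short as possible.

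Section \ref{s2} contains three preliminary lemmas. Theorem \ref{T2} is proved in Section \ref{s3} and Theorem \ref{T1}(ii) in Section \ref{s4}. Section \ref{s5} contains the constructions, apart from the example of order six, which is in Appendix \ref{app}.

We identify $(x,y)$ with $z=x+iy$ and $\nabla u$ with $u_x+iu_y$. A dot denotes the Euclidean scalar product, $B_r(z)$ is an open disk, and $d(z):=\dist(z,\partial\Omega)$. The positive constants $c,C$ may change from line to line and are universal unless stated otherwise. We set $k:=\pi/2$.

\section{Preliminaries}\label{s2}

From now on $\Omega$ is bounded and simply connected. Hence it is regular for the Dirichlet problem, and $\C\setminus\Omega$ is connected and unbounded.

\begin{Lem}\label{order}
Let $U$ be real analytic near a local maximum at $0$, with $U_{yy}(0)<0$. Let $y=\gamma(x)$ be the solution of $U_y=0$ through $0$. Then the order of the maximum equals the vanishing order $m$ of $U(0)-U(x,\gamma(x))$. In particular it is even or infinite, and $|\nabla U(x,\gamma(x))|=O(|x|^{m-1})$.
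\end{Lem}

\begin{proof}
By Taylor's formula in $y$, the difference $U(0)-U(x,y)$ is comparable to $(y-\gamma(x))^2+U(0)-U(x,\gamma(x))$. On the curve we have $|\nabla U|=|\frac{d}{dx}U(x,\gamma(x))|$.
\end{proof}

Since $\Delta u=-1$, the lemma applies at every maximizer of $u$ after a rigid motion. The next estimate is of a well-known type.

\begin{Lem}\label{decay}
For $z\in\Omega$,
\[
\tfrac14d(z)^2\le u(z)\le CM\bigl(d(z)/\sqrt M\bigr)^{1/3}.
\]
Hence $\inrad(\Omega)\le2\sqrt M$, and $d(z_0)\ge c\sqrt M$ at every global maximizer $z_0$.
\end{Lem}

\begin{proof}
The first inequality is comparison with a disk. For the second, scale so that $M=1$. We may assume $d:=d(z)<1$. Let $R=d^{1/3}$, and let $\omega$ be the harmonic measure of $\partial B_R(z)$ in $\Omega\cap B_R(z)$. The maximum principle gives $u(z)\le R^2/4+\omega(z)$. Since $\C\setminus\Omega$ is connected and unbounded, Beurling's projection theorem \cite[Section III.9]{GM} gives $\omega(z)\le C(d/R)^{1/2}=Cd^{1/3}$.
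\end{proof}

The third lemma says that a path in a superlevel set never needs to make a long detour.

\begin{Lem}\label{path}
Let $M=1$ and $0<s<1$. Let $z_0,z_1$ lie in the same component of $X:=\{u>s\}$, and let $\gamma$ be any path from $z_0$ to $z_1$ in $\Omega$. Put $Y:=\{\zeta\in\C:\dist(\zeta,\gamma)<2\}$. Then $z_0$ and $z_1$ can be joined in $X\cap Y$.
\end{Lem}

\begin{proof}
Let $\beta$ be a path from $z_0$ to $z_1$ in $X$, and let $\zeta\notin X\cup Y$. Suppose that $\zeta$ lies in a bounded component $V$ of $\C\setminus(\beta\cup\gamma)$. Then $\overline V\subset\Omega$. The harmonic function $u(z)+|z-\zeta|^2/4$ exceeds $s$ on $\beta$ and is at least $1$ on $\gamma$. Hence $u(\zeta)>s$, a contradiction.

So the cycle $\beta-\gamma$ has winding number zero about each point outside the open set $X\cup Y$, and is therefore null-homologous in $X\cup Y$. The Mayer--Vietoris boundary map sends its class to $[z_1]-[z_0]\in H_0(X\cap Y)$, which must then vanish.
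\end{proof}

\section{The \L ojasiewicz inequality and proof of Theorem \ref{T2}}\label{s3}

In this section $M=1$, $\kappa=\kappa(\Omega)$, and constants may depend on $\tau$. Since $\inrad(\Omega)\le2$,
\begin{equation}\label{kappa}
\min\{\diam_{\rm in}(\Omega),|\Omega|\}\le4\kappa,\qquad|\Omega|\le C\kappa^2.
\end{equation}
Wherever they make sense, define
\[
\sigma(z):=z+2\nabla u(z),\qquad T(z):=\sigma(\sigma(z))-z,\qquad h:=u+u\circ\sigma+|\nabla u|^2.
\]
The matrix $D\sigma=I+2D^2u$ is symmetric and trace-free, so $D\sigma(z)w=a(z)\overline w$ for a continuous complex function $a$ on $\Omega$. Thus $\sigma$ is antiholomorphic and $T$ is holomorphic.

By Lemma \ref{decay} and interior estimates, there is $r_0=r_0(\tau)>0$ with the following property. If $u(z)\ge\tau/2$, then $B_{2r_0}(z)\subset\Omega$ and the derivatives of $u$ up to order three are bounded by $C$ on $B_{r_0}(z)$. Put
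\[
A:=\{u\ge\tau/2,\ |\nabla u|\le\delta\}.
\]
If $r\le1/8$ and $\delta$ are small enough, then $\sigma$ maps $\overline{B_{4r}(z)}\subset B_{r_0}(z)$ into $B_{r_0}(z)$ for each $z\in A$.

\begin{Lem}\label{ident}
On $\overline{B_{4r}(z)}$, $z\in A$, we have $|T|\le C|\nabla u|$ and
\begin{align}
T&=2(\nabla u+D\sigma\,\nabla u)+O(|\nabla u|^2),\label{T-exp}\\
\nabla h&=\tfrac12D\sigma\,T,\label{h-grad}\\
h&=2u+|\nabla u|^2+O(|T|+|\nabla u|^3).\label{h-exp}
\end{align}
The constants do not depend on $r$ or $\delta$.
\end{Lem}

\begin{proof}
We have $T=2(\nabla u+\nabla u\circ\sigma)$, which gives the bound on $|T|$. Taylor's formula for $\sigma(z+2\nabla u)$ gives \eqref{T-exp}. Next,
\[
\nabla h=\nabla u+D\sigma(\nabla u\circ\sigma)+2D^2u\,\nabla u=D\sigma(\nabla u+\nabla u\circ\sigma),
\]
which is \eqref{h-grad}. The trapezoidal rule on the segment from $z$ to $\sigma(z)$ gives $u\circ\sigma-u=\frac12\nabla u\cdot T+O(|\nabla u|^3)$, and \eqref{h-exp} follows.
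\end{proof}

We fix $r$ and $\delta$, depending only on $\tau$, so small that $|T|\le1$ on these disks, $\delta^2\le\tau$, and the error terms below can be absorbed.

\begin{Prop}\label{notsmall}
If $u(z_0)\ge\tau$ and $|\nabla u(z_0)|\le\delta/2$, then
\[
\sup_{B_r(z_0)}|T|\ge e^{-N_1},\qquad N_1:=e^{C\kappa}.
\]
\end{Prop}

\begin{proof}
\emph{Step 1: a distinguished point.} Choose a regular value $s$ of $u$ with
\[
u(z_0)-\delta^2/8<s<u(z_0)-\delta^2/16,
\]
and let $K$ be the component of $\{u>s\}$ containing $z_0$. The outer boundary curve of $K$ encloses a subset of $\Omega$, on which $u>s$ by the minimum principle. So $K$ is a smooth Jordan domain.

If $a$ has a zero in $\overline K$, let $z_*$ be such a zero. Otherwise $a$ has winding number $0$ along $\partial K$, while $\nabla u$ has winding number $1$. Then $a\overline{\nabla u}/\nabla u$ has winding number $-2$, so it is a positive real number at some point $z_*\in\partial K$. At this point $D\sigma\,\nabla u=|a|\nabla u$.

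\emph{Step 2: a short chain.} Join $z_0$ to $z_*$ by a path $\gamma$ in $\Omega$ of length at most $\diam_{\rm in}(\Omega)+1$. By Lemma \ref{path} they are also joined by a path in $\{u>u(z_0)-\delta^2/8\}$ that stays within distance $2$ of $\gamma$. Let $z_1$ be the first point of this second path where $|\nabla u|=\delta$, or $z_1=z_*$ if there is none. The part $\Gamma$ of the path up to $z_1$ lies in $A$.

The $r$-neighbourhood of $\Gamma$ is contained both in $\Omega$ and in the $3$-neighbourhood of $\gamma$. By \eqref{kappa} its area is at most $C\kappa$. A maximal $r/3$-separated subset of $\Gamma$ therefore has at most $C\kappa$ points. Since $\Gamma$ is connected, we obtain points
\[
w_0=z_0,\ w_1,\dots,w_n=z_1\in A,\qquad|w_{j+1}-w_j|<r,\qquad1\le n\le C\kappa.
\]
Put $\mu_j:=\sup_{B_r(w_j)}|T|$ and $\mu:=\max_j\mu_j$.

\emph{Step 3: $\mu\ge c/n$.} If $a(z_1)=0$, then $T'(z_1)=-1$, and Cauchy's estimate gives $\mu\ge r$. Assume now that $a(z_1)\neq0$, and let $P:=2u+|\nabla u|^2$. By \eqref{h-grad} and \eqref{h-exp},
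\begin{equation}\label{P}
|P(z_1)-P(z_0)|\le Cn\mu+C\delta^3\le Cn\mu+\delta^2/16.
\end{equation}
If $|\nabla u(z_1)|=\delta$, then
\[
P(z_1)-P(z_0)\ge-\delta^2/4+\delta^2-\delta^2/4=\delta^2/2.
\]
Otherwise $z_1=z_*\in\partial K$ and $D\sigma\,\nabla u=|a|\nabla u$ there. Then \eqref{T-exp} gives $|\nabla u(z_1)|\le|T(z_1)|\le\mu\le1$, so
\[
P(z_0)-P(z_1)\ge\delta^2/8-\mu.
\]
In both cases \eqref{P} yields $\mu\ge c/n$.

\emph{Step 4: propagation.} We have $B_r(w_{j+1})\subset B_{2r}(w_j)$ and $|T|\le1$ on $B_{4r}(w_j)$. The three circles theorem gives $\mu_{j+1}\le\mu_j^{1/2}$. Hence $\mu_0\ge(c/n)^{2^n}$, and the claim follows from $n\le C\kappa$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Let $A':=\{u\ge\tau,\ |\nabla u|\le\delta/2\}$ and $z_0\in A'$. Choose $w\in\overline{B_r(z_0)}$ with $|T(w)|\ge e^{-N_1}$. Let $\zeta_1,\dots,\zeta_q$ be the zeros of $T$ in $B_{2r}(z_0)$, with multiplicity, and let $\mathcal B$ be the Blaschke product of the disk $B_{4r}(z_0)$ with these zeros. Then $|T/\mathcal B|\le1$. Each factor of $\mathcal B$ has modulus at most $2/3$ at $w$, so $q\le3N_1$.

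The function $-\log|T/\mathcal B|$ is nonnegative and harmonic in $B_{2r}(z_0)$, and is at most $N_1$ at $w$. By Harnack's inequality it is at most $9N_1$ in $B_r(z_0)$. Hence
\[
C|\nabla u(z)|\ge|T(z)|\ge e^{-9N_1}\prod_{j=1}^q\frac{|z-\zeta_j|}{8r}\qquad\text{for }z\in B_r(z_0).
\]
By \eqref{kappa}, $A'$ is covered by $C\kappa^2$ such disks $B_r(z_0)$. Let $Z$ consist of all the corresponding zeros. Then $\#Z\le C\kappa^2N_1$ and
\[
C|\nabla u(z)|\ge e^{-9N_1}\min\{1,\dist(z,Z)\}^{3N_1}\qquad\text{for }z\in A'.
\]
On the rest of $\{u\ge\tau\}$ we have $|\nabla u|>\delta/2$. This proves \eqref{loj} when $C_\tau$ is large.

It follows that every critical point in $\{u\ge\tau\}$ belongs to $Z$. Finally, take $\tau=1/2$ and apply \eqref{loj} along the curve of Lemma \ref{order}. This shows that a global maximizer has order at most $N+1$.
\end{proof}

\section{The sharp lower bound and proof of Theorem \ref{T1}(ii)}\label{s4}

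Let $\Omega\in\cS$, scaled so that $M=1/2$. We first recall the reflection argument of \cite{GNN}; compare \cite[Section 2]{LLW}. For $t>0$, the mirror image of $\Omega\cap\{y>t\}$ in the line $y=t$ lies in $\Omega$. So $u(x,2t-y)\ge u(x,y)$ on $\Omega\cap\{y>t\}$, and $u_y\le0$ for $y>0$. The function $u_y$ is harmonic, odd in $y$ and not identically zero. Hence $u_y<0$ for $y>0$, and $u_{yy}<0$ on the $x$-axis by Hopf's lemma.

A global maximizer of order $m$ is therefore a real point $x_0$, and we may assume $x_0\ge0$. Write
\[
u=\frac{1-y^2}2+v,\qquad v=\Re F,\qquad G:=2F-zF',
\]
where $F$ is holomorphic in $\Omega$ and $F(x_0)=0$. Since $v_y=0$ on the axis, $F(x)=u(x,0)-\frac12$. By Lemma \ref{order}, $F$ vanishes to order $m$ at $x_0$. Let $g$ be the Green function of $\Omega$ with singularity $-\log|z-x_0|$.

\begin{Lem}\label{schwarz}
In $\Omega$ we have $|F|\le1/(mg)$ and $|G|\le4/(mg)$.
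\end{Lem}

\begin{proof}
Suppose that $f$ is holomorphic in $\Omega$, $\Re f>-1$, and $f$ vanishes to order at least $n$ at $x_0$. The Schwarz lemma gives $|f/(2+f)|\le e^{-ng}$, so $|f|\le2/(e^{ng}-1)\le2/(ng)$.

This applies to $2F$ with $n=m$, because $2v=2u-1+y^2>-1$. By (S2) and the maximum principle, $u(tz)\ge t^2u(z)$ for $0<t\le1$. Differentiation at $t=1$ gives
\[
1+\Re G=2u-z\cdot\nabla u\ge0.
\]
The inequality is strict since $G(x_0)=0$. So we may also take $f=G$ and $n=m-1$.
\end{proof}

\begin{Lem}\label{green}
If $x\in\R$ and $|x-x_0|\le k^{-1}\log m-C$, then $x\in\Omega$ and $g(x)\ge\frac12e^{-k|x-x_0|}$.
\end{Lem}

\begin{proof}
In this proof we translate so that $x_0=0$. By Lemma \ref{decay}, $B_{c_0}(0)\subset\Omega$ for a universal $c_0>0$. On the strip $S=\{|y|<1\}$ put $\beta=4k/5$ and
\[
g_S=\artanh\frac{\cos ky}{\cosh kx},\qquad\omega=\frac{\cos\beta y}{\cosh\beta x},\qquad E=\frac{g_S}{\omega}.
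\]
Here $g_S$ is the Green function of $S$ with pole $0$. The function $\omega$ is superharmonic and comparable to $e^{-\beta|x|}$. We have
\begin{equation}\label{E-size}
E(z)\le C(1-|y|)e^{-k|x|/5}\qquad\text{for }|z|\ge c_0.
\end{equation}
Since $\artanh(t)/t$ is increasing on $(0,1)$, for $x,y\ge0$ we also have
\begin{equation}\label{E-der}
\partial_x\log E\le-\tfrac k5\tanh kx,\qquad\partial_y\log E\le-\tfrac k5\tan ky.
\end{equation}
By \eqref{E-size}, $E$ attains a maximum $\epsilon>0$ on $S\setminus\Omega$, say at $z_*=x_*+iy_*$. Then $\{E>\epsilon\}\subset\Omega$. The function $g-g_S+\epsilon\omega$ is superharmonic in $\Omega\cap S$ and nonnegative on its boundary. Hence
\begin{equation}\label{g-low}
g\ge g_S-\epsilon\omega=(E-\epsilon)\omega\qquad\text{in }\Omega\cap S.
\end{equation}

We claim that $m\epsilon^5\le C$. Let $\eta=1-|y_*|$. One coordinate of $z_*$ has modulus at least $c_0/2$. Decrease that modulus by $c_1\eta^3$, where $c_1\le c_0/4$, and call the new point $z$. By \eqref{E-der}, $E(z)\ge(1+cc_1\eta^3)\epsilon$, so $z\in\Omega$. Since $d(z)\le c_1\eta^3$, Lemma \ref{decay} lets us fix a universal $c_1$ for which $u(z)\le\eta/4$. Then $v(z)\le\eta/4-\eta/2$. Lemma \ref{schwarz} and \eqref{g-low} give
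\[
\frac\eta4\le|F(z)|\le\frac1{mg(z)}\le\frac{Ce^{\beta|x_*|}}{m\epsilon\eta^3}.
\]
Thus $m\epsilon\,(\eta e^{-k|x_*|/5})^4\le C$, and the claim follows from \eqref{E-size} at $z_*$.

On the real axis, $g_S-\epsilon\omega\ge e^{-k|x|}(1-2\epsilon e^{k|x|/5})$. By the claim, this is at least $\frac12e^{-k|x|}$ when $|x|\le k^{-1}\log m-C$.
\end{proof}

Lemma \ref{green} bounds the diameter from below. To obtain an error $O(1)$ in $D(\Omega)$, we need to control the inradius with relative error $O(1/\log m)$.

\begin{proof}[\textbf{Proof of Theorem \ref{T1}(ii)}]
Let $X=k^{-1}\log m-C$, with $C$ chosen so that Lemma \ref{green} applies for $|x-x_0|\le X+1$. Note that $e^{kX}\le m$. We must show $D(\Omega)\ge2X-C$, and may assume $X\ge10$. Put $R=\sup_\Omega|z|$. Then
\[
\diam(\Omega)=2R\ge2(x_0+X),\qquad\inrad(\Omega)\le\sqrt2.
\]
If $x_0\ge X/2$, this already gives $D(\Omega)\ge2X$. So let $x_0<X/2$. Then $g(x)\ge\frac12e^{-k\max\{x,X/2\}}$ on $[0,X+1]$.

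Suppose $B_t(x)\subset\Omega$ with $0\le x\le X$. The harmonic measure of the segment $[x,x+t/2]$ in this disk is at least $c(1-|y|/t)$ at $x+iy$. Since $g$ is positive and superharmonic, we obtain
\begin{equation}\label{hopf}
\frac1{g(x+iy)}\le\frac{C(e^{kx}+e^{kX/2})}{1-|y|/t}\qquad\text{for }|y|<t.
\end{equation}

By (S1) and (S3), $\Omega$ has a largest inscribed disk centred on $[0,R)$. Dilate it by the factor $X/R\le1$. By (S2) we obtain
\[
B_\rho(a)\subset\Omega,\qquad0\le a\le X,\qquad\rho=2X/D(\Omega).
\]
It suffices to prove $\rho\le1+C/X$, and we may assume $\rho>1$.

\emph{Case 1: $a\le X/2$.} Let $y=\rho-1/X$. The positivity of $u$, Lemma \ref{schwarz} and \eqref{hopf} give
\[
\frac{y^2-1}2<v(a+iy)\le\frac{CXe^{kX/2}}m\le\frac CX.
\]
Hence $\rho\le1+C/X$.

\emph{Case 2: $a>X/2$.} Put $b=\rho(a-1)/a$, and let $z=x+iy$ with $a-1<x<a$ and $|y|<b$. For $\frac12\le s\le1$, the disk $B_{\rho sx/a}(sx)$ lies in $\Omega$ by (S2) and contains $sz$. So \eqref{hopf} yields
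\[
\frac1{g(sz)}\le\frac{C(e^{ksx}+e^{kX/2})}{b-|y|}.
\]
Since $\frac d{ds}\bigl(s^{-2}F(sz)\bigr)=-s^{-3}G(sz)$, Lemma \ref{schwarz} gives
\begin{equation}\label{F-rect}
|F(z)|\le4|F(z/2)|+8\int_{1/2}^1|G(sz)|\,ds\le\frac{C(e^{kX/2}+e^{kx}/x)}{m(b-|y|)}\le\frac C{X(b-|y|)}.
\end{equation}
Let $\psi\ge0$ be a translate of a fixed smooth bump function of integral one, supported in $(a-1,a)$. Set $J(y)=\int v(x+iy)\psi(x)\,dx$. Then $J(0)\le0$ because $u\le\frac12$, and $J'(0)=0$. As $v$ is harmonic, $J''=-\int v\psi''\,dx$. For $0<y<b$, the positivity of $u$ and \eqref{F-rect} give
\[
\frac{y^2-1}2<J(y)\le\frac CX\int_0^y\frac{y-t}{b-t}\,dt\le\frac CX.
\]
Thus $b\le1+C/X$, and again $\rho\le1+C/X$.
\end{proof}

\section{Construction of the domains}\label{s5}

All our examples are positivity sets of explicit functions, and they are checked by the same criterion.

\begin{Lem}\label{crit}
Let $Q$ be a closed Jordan region that is symmetric about both axes and whose vertical sections are intervals. Let $U$ be real analytic near $Q$, and assume:
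\begin{itemize}
\item[(a)] $yU_y\le-cy^2$ in $Q$ for some $c>0$;
\item[(b)] $U(0)>0$, $xU_x(x,0)<0$ for $x\ne0$, and $U(0)-U(x,0)$ vanishes to order $m$ at $0$;
\item[(c)] $U<0$ on $\partial Q$.
\end{itemize}
Then $\Omega_U:=\{z\in Q:U>0\}$ is a Jordan domain with real-analytic boundary. The origin is the only critical point of $U$ in $Q$, and it is a maximum of order $m$. Moreover, $\Omega_U\in\cS$ if
\begin{itemize}
\item[(d)] $U$ is even in $x$ and in $y$, and $z\cdot\nabla U<0$ on $\partial\Omega_U$.
\end{itemize}
\end{Lem}

\begin{proof}
The claims about critical points follow from (a), (b) and Lemma \ref{order}. In particular $0$ is a regular value of $U$, and by (c) the closure of $\Omega_U$ lies in the interior of $Q$. The set $\Omega_U\cap\R$ is an interval, and every nonempty vertical section of $\Omega_U$ is an interval meeting $\R$. So $\Omega_U$ is simply connected and satisfies (S3). Under (d), a ray from the origin cannot return to $\Omega_U$ after leaving it.
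\end{proof}

Throughout this section $m\ge4$ is even, and
\[
L:=k^{-1}\log m,\qquad\varphi(z):=\tanh(kz/2).
\]
The function $\varphi$ is holomorphic for $|y|<2$ and maps $\{|y|<1\}$ onto the unit disk. We shall use
\begin{equation}\label{phi}
\log|\varphi|=-\artanh\frac{\cos ky}{\cosh kx},\qquad1-\varphi^2=\frac2{1+\cosh kz},
\end{equation}
and the bound $\varphi(x)^m\ge1-2me^{-kx}$ for $x\ge0$.

\subsection{Straight and spiral domains}

Let $\Psi(z)=\int_0^z\varphi^{m-1}$ and $0<\epsilon\le1/8$. Take $Q=[-\ell,\ell]\times[-\frac12,\frac12]$, where $\epsilon\Psi(\ell)>1/64$. Let $f$ be holomorphic near $Q$ and injective on $Q$, and assume
\begin{equation}\label{f}
\bigl|f'(z)\overline{f'(\zeta)}-1\bigr|\le\tfrac12\qquad\text{for }z,\zeta\in Q\text{ with }\Re z=\Re\zeta.
\end{equation}
Define
\begin{equation}\label{U1}
W(z)=\frac{|f(z)|^2-|f(0)|^2}4-\frac12\Re\int_0^zf'(\zeta)\overline{f(\bar\zeta)}\,d\zeta,\qquad U=\frac1{64}-W-\epsilon\Re\Psi.
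\end{equation}

\begin{Lem}\label{bent}
The function $U$ satisfies \textup{(a)--(c)}, and $U\circ f^{-1}$ is the torsion function of $f(\Omega_U)$. If $f(z)=z$ and $\epsilon$ is small enough, depending on $m$, then \textup{(d)} holds as well.
\end{Lem}

\begin{proof}
We have $-\Delta U=|f'|^2$, so $U\circ f^{-1}$ solves \eqref{torsion} once (c) is known. Also $\partial_zW=\frac14f'(z)\overline{(f(z)-f(\bar z))}$. Hence $W=0$ on the real axis, and
\[
W_y=\frac12\Re\int_{-y}^yf'(z)\overline{f'(x+it)}\,dt.
\]
By \eqref{f}, $yW_y\ge y^2/2$. Cauchy's estimate gives $|\Im\varphi^{m-1}|\le2|y|$ on $Q$. Therefore $yU_y\le-y^2/4$, which is (a). Condition (b) is clear. Condition (c) follows from (a), since $U(\pm\ell,0)<0$ and $U(x,\pm\frac12)\le\frac1{64}-\frac1{32}$.

If $f(z)=z$, then $W=y^2/2$. On $\partial\Omega_U$ we get
\[
-z\cdot\nabla U=y^2+\epsilon\Re(z\Psi')\ge\tfrac1{64}+\epsilon\Re(z\Psi'-\Psi).
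\]
The function $z\Psi'-\Psi$ is bounded on $\{|y|\le\frac12\}$, because its derivative $z\Psi''$ decays exponentially. So (d) holds for small $\epsilon$.
\end{proof}

Thus every even order $m\geq4$ occurs on some real-analytic domain in $\cS$ with a single critical point. After enlarging $C$, it suffices to prove the logarithmic bounds in Theorems \ref{T1}(i) and \ref{T3} for large $m$.

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
We have $\varphi(x)^{m-1}\ge\frac12$ for $x\ge L+1$, so we may take $\epsilon=1/8$ and $\ell=L+2$. Let
\[
f(z)=we^{iw},\qquad w=w(z)=\sqrt{2z+4\ell}.
\]
On $Q$ we have $p:=\Re w\ge\sqrt{2\ell}$, $\Im w=y/p$ and $w'=1/w$. As $m\to\infty$, uniformly on $Q$,
\[
f'(z)=(i+1/w)e^{iw}=ie^{iw(x)}+o(1),\qquad|f(z)|=p-y+o(1).
\]
Since $w(x)$ is real, \eqref{f} holds for large $m$.

Suppose $f(z_1)=f(z_2)$. Comparing moduli gives $|p_1-p_2|\le2$. The two numbers $\log w_j+iw_j$ differ by a multiple of $2\pi i$ and have imaginary parts $p_j+o(1)$, so they are equal. The function $\log w+iw$ is injective on $\{\Re w>1\}$, because its derivative has positive imaginary part there. Hence $z_1=z_2$.

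By Lemmas \ref{crit} and \ref{bent}, the torsion function of $\Omega=f(\Omega_U)$ has a single critical point, of order $m$. Its maximum is $1/64$, so $\inrad(\Omega)\ge c$ by Lemma \ref{decay}. Finally, $\diam(\Omega)\le2\max_Q|f|\le C\sqrt{\log m}$.
\end{proof}

\subsection{Domains attaining the sharp bound}

The domain we now construct stays close to the strip $\{|y|<1\}$ for $|x|\le L$. It then widens almost radially over a length of order $\log L$, and the gain in inradius compensates for this extra length.

Define $\lambda,\ell,b,\theta$ by
\[
\lambda=\frac{1-L^{-1/2}}L,\qquad e^{-k(\ell-L)}=2\lambda,\qquad b=\frac\ell L,\qquad\theta=\frac{(\log L)^2}L.
\]
Thus $\ell-L=k^{-1}\log L+O(1)$ and $e^{k\ell/b}=m$. On the strip $\{|y|<b\}$ put
\[
\xi(z)=\frac2m\sinh\frac{kz}b,\qquad\chi=\frac{2\xi}{1+\sqrt{1+4\xi^2}},\qquad H=\frac14\varphi^{m-2}\chi,\qquad\Phi(z)=\int_0^zH.
\]
In this strip $\xi$ is purely imaginary only for $x=0$, where $|\xi|\le2/m$. So for large $m$ the square root has a holomorphic branch with positive real part. It follows that $\chi$ is odd, $|\chi|<1$, and
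\begin{equation}\label{chi}
\chi=\xi(1-\chi^2),\qquad\frac{|\xi|}{1+|\xi|}\le|\chi|\le2|\xi|,\qquad\Re\chi=\frac{|\chi|^2}{|\xi|^2(1-|\chi|^2)}\Re\xi.
\end{equation}
The last identity is the real part of $1/\xi=1/\chi-\chi$.

Let $K\ge1$ be a large universal constant, to be fixed below, and let $b_1=b-K/L$. Define
\begin{equation}\label{U2}
U=\frac12-\frac{2K}L-\frac{y^2}2-\Re\Phi
\end{equation}
on
\[
Q=\{|x|\le L,\ |y|\le1\}\cup\{L\le|x|\le\ell+8,\ |y|\le b_1\}.
\]
We take $m$ large in terms of $K$, so that in particular $b_1>1$. The constants $c,C$ and those in $O(\cdot)$ do not depend on $K$. Since $U$ is even in both variables, we only consider $x,y\ge0$. Put $p(x)=e^{k(x-\ell)/b}$. Then $p\le C$ on $Q$ and $p(L)=(2\lambda)^{1/b}\le C/L$.

\begin{Lem}\label{est}
Write $H=\frac14\chi-\mathcal E$. For $z\in Q$ with $x,y\ge0$,
\begin{align}
&|H|\le\tfrac13,\qquad|\chi|+|H|+|\Phi|\le Cp(x),&&\label{e1}\\
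&\Re\chi\ge c\,p(x)(b-y)&&\text{if }x\ge1,\label{e2}\\
&\Re\chi\le Cp(x)(b-y)&&\text{if }1\le x\le\ell-2,\label{e3}\\
&|\mathcal E|\le\lambda\bigl(1+C\theta+Cp(x)\bigr)&&\text{if }x\ge L-\log L,\label{e4}\\
&\Re\Phi(z)=\frac14\int_L^x\Re\chi(t+iy)\,dt-\frac{x-L}L+O(1/L)&&\text{if }x\ge L.\label{e5}
\end{align}
\end{Lem}

\begin{proof}
If $y\le1$, then $|\varphi|\le1$. If $y>1$, then $x\ge L$, and \eqref{phi} gives $\log|\varphi|\le C(b-1)/m$. Hence $|\varphi|^j\le1+C\theta$ on $Q$ for $0\le j\le m$. Together with $|\chi|<1$ and $|\xi|\le2p(x)$, this proves \eqref{e1}. For $\Phi$ we integrate first along the axis and then vertically.

For $x\ge1$, the quantity $\Re\xi=\frac2m\sinh(kx/b)\cos(ky/b)$ is comparable to $p(x)(b-y)$. Also $|\xi|\le C$ on $Q$, and $|\xi|\le\frac14$ for $x\le\ell-2$. So \eqref{e2} and \eqref{e3} follow from \eqref{chi}.

Now let $x\ge L-\log L$. Then $|z-\ell|\le C\log L$ and $b-1=O(L^{-1}\log L)$. Therefore
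\[
\xi=e^{k(z-\ell)}(1+O(\theta)),\qquad1-\varphi^2=4e^{-kz}(1+O(\theta)).
\]
Using $e^{-k\ell}=2\lambda/m$, we get
\[
\mathcal E=\tfrac14\xi(1-\chi^2)(1-\varphi^{m-2})=\lambda(1-\chi^2)(1+O(\theta))\,\Sigma,\qquad\Sigma:=\frac2m\sum_{j=0}^{m/2-2}\varphi^{2j}.
\]
Since $|\Sigma|\le1+C\theta$, this gives \eqref{e4}. For $x\ge L$ we have $|\Sigma-1|\le2/m+Cm|1-\varphi^2|$, and so
\[
|\mathcal E-\lambda|\le\frac CL\bigl(\theta+p(x)+e^{-k(x-L)}\bigr).
\]
As $x-L\le C\log L$, it follows that $\int_L^x\mathcal E(t+iy)\,dt=(x-L)/L+O(1/L)$. Finally $|\Phi(L+iy)|\le Cp(L)\le C/L$, which proves \eqref{e5}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}(i)}]
The function \eqref{U2} satisfies $-\Delta U=1$. We check the conditions of Lemma \ref{crit} and then estimate $D(\Omega_U)$.

\emph{Conditions (a) and (b).} The function $H$ is real on the axis and $|H|\le\frac14$ for $|y|\le1$. By Cauchy's estimate, $|\Im H|\le y/2$ for $0\le y\le\frac12$. For $y\ge\frac12$, \eqref{e1} gives $|\Im H|\le2y/3$. Hence
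\begin{equation}\label{Uy}
U_y=-y+\Im H\le-y/3\qquad\text{for }y\ge0.
\end{equation}
Condition (b) holds because $H>0$ on the positive axis and $H$ vanishes to order $m-1$ at $0$.

\emph{Condition (c).} If $x\le L$ and $y\ge1$, then $U\le(C-2K)/L$ by \eqref{e1}. Next, $b_1^2/2=\frac12+(\ell-L-K)/L+O(1/L)$. So \eqref{e5} gives, for $L\le x\le\ell+8$,
\begin{equation}\label{top}
U(x,b_1)=\frac{x-\ell-K}L-\frac14\int_L^x\Re\chi(t+ib_1)\,dt+O(1/L)\le\frac{C-K}L.
\end{equation}
Both bounds are negative when $K$ is large. For real $x\ge\ell$ we have $\xi\ge\frac12$, $\chi\ge\frac13$ and $\varphi^{m-2}\ge1-4\lambda\ge\frac34$, so $H\ge\frac1{16}$. Thus $U(\ell+8,0)<0$, and \eqref{Uy} gives $U<0$ on the side $x=\ell+8$.

\emph{Condition (d).} On $\partial\Omega_U$ we have $y^2=1-4K/L-2\Re\Phi$. By \eqref{e1},
\[
-z\cdot\nabla U=y^2+x\Re H-y\Im H\ge1-\frac{4K}L-Cp(x)+x\Re H.
\]
If $x\le L-\log L$, then $p(x)\le CL^{-2}$, and the right side is at least $1-(4K+C)/L>0$. If $x\ge L-\log L$, we use \eqref{e2} and \eqref{e4}, together with $b-y\ge K/L$ and $L/2\le x\le L(1+C\theta)$. They give
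\[
x\Re H\ge(cK-C)p(x)-1+L^{-1/2}-C\theta.
\]
Therefore
\[
-z\cdot\nabla U\ge L^{-1/2}-C\theta-\frac{4K}L+(cK-C)p(x).
\]
We fix $K$ so large that (c) holds and $cK\ge C$. Then (d) holds for large $m$.

\emph{The ratio.} For $\ell-5\le x\le\ell-2$, \eqref{e3} and the equality in \eqref{top} give $U(x,b_1)\ge-CK/L$. By \eqref{Uy}, $U(x,y)>0$ for these $x$ and $|y|\le b-CK/L$, after enlarging $C$. This rectangle contains a disk of radius $(\ell-CK)/L$. Also $\diam(\Omega_U)\le\diam(Q)\le2\ell+C$. Since $K$ is universal, $\Omega_m:=\Omega_U$ satisfies
\[
D(\Omega_m)\le L\,\frac{2\ell+C}{\ell-CK}=2L+O(1)=\frac4\pi\log m+O(1).
\]
The assertion about $m=6$ is proved in Appendix \ref{app}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C4}}]
Take $m=2n$. The functions in \eqref{U1} and \eqref{U2} both have the form $U=U(0)-W-\Re\Phi$. Here $W=0$ on the real axis, and $\Phi$ is even and holomorphic with $\Phi(x)/x^m>0$ for real $x$. Define $U_t$ by replacing $\Phi$ with
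\[
\Phi_t(z)=\frac{\Phi(z)}{z^m}\prod_{j=1}^n\Big(z-t\big(j-\tfrac{n+1}2\big)\Big)^2,\qquad t>0.
\]
This function is even and real on the real axis, and it converges to $\Phi$ with all derivatives on $Q$ as $t\to0$. So (a) and (c) persist for small $t$, and so does (d) when it holds for $U$.

Since $0$ is a regular value of $U$, the set $\Omega_{U_t}$ is a real-analytic Jordan domain that converges smoothly to $\Omega_U$. The bounds on $D$ therefore persist, after applying $f$ in the spiral case. By (a), the global maximizers of $U_t$ are exactly the $n$ real zeros of $\Phi_t$.
\end{proof}

\appendix
\section{A maximum of order six with $D(\Omega)<8$}\label{app}

Let $M=0.0315$ and
\[
U=M-\frac{y^2}2-\frac{\Re z^6}{30},
\]
so that $-\Delta U=1$. On the unit circle, with $t=\Re z^2$,
\[
\frac{y^2}2+\frac{\Re z^6}{30}=\frac{1-t}4+\frac{4t^3-3t}{30}\ge\frac14-\frac7{30}\sqrt{\frac78}>0.0317.
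\]
So condition (c) of Lemma \ref{crit} holds for a closed disk $Q$ about $0$ of radius slightly less than $1$. Since $|\Im z^5|\le5|z|^4|y|$, we have
\[
yU_y=-y^2+\tfrac15y\Im z^5\le-(1-|z|^4)y^2,
\]
which gives (a). Condition (b) holds with $m=6$.

On $\partial\Omega_U$ we have $-z\cdot\nabla U=6M-2y^2$. Moreover,
\[
-\Re z^6\le-x^6+15x^4y^2+y^6\le501y^6.
\]
On the lines $y^2=3M$ this gives $U\le M(-\frac12+451M^2)<0$. By (a), $y^2<3M$ on $\overline{\Omega_U}$, and (d) follows.

Finally, $U\ge M-\frac1{32}-\frac1{30}4^{-6}>0$ on $B_{1/4}(0)$. Hence $\inrad(\Omega_U)\ge\frac14$ and $\diam(\Omega_U)<2$, so $D(\Omega_U)<8$.

\end{document}
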